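# Finite-population error laws for population annealing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Population annealing is commonly tuned with approximate laws for its bias and its effective population size. We replace these laws by theorems whose constants do not depend on the system size, the number of temperatures or the population size $R$. The control parameter is $s\sim\Delta\beta\,\sigma\max(1,\tau/\theta)$, where $\sigma$ is the width of the energy distribution and $\tau$ is the log-Sobolev time of the dynamics. For small $s$ and every $R\ge1$, fixed-size resampling divides the bias of simulated annealing by $R$, up to $O(s^2/R)$. The standard nearest-integer scheme has an additional bias of the same order as the leading term. We compute this term and the effective population size. For the Ising model above its critical temperature, we show that at large $s$ the required population grows exponentially in $s^2$.

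## I. INTRODUCTION

Since computers now gain speed mainly through additional cores, simulation methods that advance many system copies at once have become attractive. In population annealing (PA) [1,2], $R$ replicas are cooled in steps $\Delta\beta$, resampled according to their Boltzmann weights, and updated with $\theta$ sweeps of Markov chain Monte Carlo. Building on Ref. [3], Weigel, Barash, Shchur and Janke [4] studied how the errors depend on these three parameters. From Ising simulations and approximate arguments they arrived at

$$R_{\rm eff}=R\Big[1-\frac{\Delta\beta}{\Delta\beta_0}e^{-\theta/\tau_{\rm eff}}\Big],\qquad \Delta O\sim\frac{\Delta\beta}{R_{\rm eff}}e^{-\theta/\tau_{\rm rel}}\tag{1}$$

for the effective population size and the bias, with fitted constants. They also observed a threshold $R_0(\theta)$ below which enlarging the population hardly helps, and estimated it for $\theta=0$. Later studies addressed weighted averages [5] and the choice of resampling scheme [6].

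Rigorous results come from the theory of sequential Monte Carlo. The leading coefficients of variance and bias as $R\to\infty$ are classical [7,8]. Bounds uniform in time are known for bounded potentials [9] and, more recently, for unbounded ones [10], with model-dependent constants. For a system of $N$ spins, the closest work is that of Eberle and Marinelli [11] (see also Ref. [12]), whose use of log-Sobolev inequalities we follow. Their conditions involve the full range of the energy, and so require of order $N\tau$ sweeps and a population growing with $N$. The bounds of Refs. [13,14] reach $\sqrt N$ temperature steps, but require each step to last at least a logarithmic multiple of the relaxation or mixing time. These finite-sample results bound the error without identifying the bias. The analysis of dense schedules in Ref. [15] assumes independent incremental weights.

Here we prove first-order laws, with remainders uniform in $N$ and in the length of the anneal. They allow arbitrarily weak mixing per step and, at fixed population size, every $R\ge1$. To our knowledge no such result was available. Equations (1) emerge as a special case, with corrections for $\theta\lesssim\tau$ and for fluctuating population size.

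Sections II and III specify the algorithm and the assumptions. Section IV establishes the stability of a finite population. Statistical errors are treated in Sec. V, the bias in Sec. VI and the threshold $R_0$ in Sec. VII. We conclude in Sec. VIII. One longer estimate is deferred to the Appendix.

## II. ALGORITHM

Consider a finite configuration space with energy $E$, and Boltzmann distributions $\pi_k$ at $\beta_0<\dots<\beta_n$. Write $\pi_k(w)$ for the average of $w$, and $g_k=\pi_k/\pi_{k-1}\propto e^{-\Delta\beta_kE}$. The sweeps at step $k$ form a Markov kernel $M_k$ that leaves $\pi_k$ invariant. A population $x_1,\dots,x_{R_k}$ is described by

$$\mu_k(w)=\frac1R\sum_{j}w(x_j),\qquad \zeta_k=R_k/R,\qquad \eta_k=\mu_k/\zeta_k .$$

The algorithm starts from $R$ independent samples of $\pi_0$. Step $k$ has two parts.

1. Set $a_k=\mu_{k-1}(g_k)$ and $b_k=1/a_k$. Make $r_j$ copies of replica $j$, where $r_j$ is $b_kg_k(x_j)$ rounded up or down at random so as to preserve its mean. Call the result $\tilde\mu_k$.
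2. Update the replicas independently with $M_k$.

We treat two ways of rounding.

- **(I)** The $r_j$ are independent. This is the nearest-integer scheme of Refs. [3,4].
- **(F)** The $r_j$ are negatively associated and sum to $R$, as in pivotal (SSP) resampling [16]. For $R=1$ this is simulated annealing.

A number $t$ with fractional part $\{t\}$ has, after rounding, the variance and second factorial moment

$$v(t)=\{t\}(1-\{t\}),\qquad \phi(t)=v(t)+t(t-1).$$

The function $v$ is 1-Lipschitz and obeys $v(t)\le\min(t,|t-1|)$. Also $\phi(t)=2\max(t-1,0)$ for $t\le2$. In both schemes, Rosenthal's inequality gives, for $m\ge2$ and $v_j=\operatorname{Var}r_j$,

$$\mathbb E\Big|\sum_j(r_j-\mathbb Er_j)y_j\Big|^m\le C_m\Big[\Big(\sum_jv_jy_j^2\Big)^{m/2}+\sum_jv_j|y_j|^m\Big].\tag{2}$$

For (F), split $y$ by sign and use that convex moments of negatively associated sums are bounded by those of independent sums [17].

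In scheme (I) the population dies out with probability at most $ne^{-R}$. We then set $\mu_k=\eta_k=0$ and $1/\zeta_k=0$, and all later $b_k=1$.

For an observable $O$ let $f=O-\pi_n(O)$. The error of the population average is $\eta_n(f)$, and we define

$$\Delta O=\mathbb E\,\eta_n(f),\qquad R_{\rm eff}=\pi_n(f^2)/\mathbb E\,\eta_n(f)^2 .$$

Using the variance in $R_{\rm eff}$ would make no difference at the accuracy considered below. We propagate $f$ backwards by

$$f_n=f,\qquad \psi_k=M_kf_k,\qquad f_{k-1}=g_k\psi_k ,\tag{3}$$

which preserves the mean $\pi_k(f_k)$. The variables $X_k=\mu_k(f_k)$ satisfy

$$X_k=b_kX_{k-1}+\xi_k+\xi_k',\tag{4}$$

where the resampling noise $\xi_k=\tilde\mu_k(\psi_k)-b_kX_{k-1}$ and the update noise $\xi'_k=X_k-\tilde\mu_k(\psi_k)$ are martingale differences. We denote the history up to step $k$ by $\mathcal F_k$.

## III. ASSUMPTIONS

Let $\|w\|_{p,k}=\pi_k(|w|^p)^{1/p}$. We assume that there are $q\ge1$ and $\delta>0$ such that, for all $k$:

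- **(A1)** $\|M_kw\|_{2+2/q,k}\le\|w\|_{2,k}$ for all $w$.
- **(A2)** $\Delta\beta_k^2\operatorname{Var}_\beta(E)\le\delta^2$ whenever $|\beta-\beta_{k-1}|\le\Delta\beta_k\max(1/\delta,5q)$.

The control parameter is
$$s=q\delta .$$

Suppose that $M_k$ runs a reversible continuous-time dynamics for $\theta$ sweeps, with Dirichlet form $\mathcal E$ and $\operatorname{Ent}(w^2)\le2\tau\,\mathcal E(w,w)$. Then $M_k$ is a contraction from $L^2$ to $L^{1+e^{2\theta/\tau}}$ [18], so (A1) holds with $q=\max(1,\tau/\theta)$. Thus $\delta\approx\sigma\Delta\beta$ measures the selection per step, and $s$ the selection per time $\tau$.

For heat-bath dynamics of the square-lattice Ising model at $\beta\le\bar\beta<\beta_c$, the time $\tau$ is bounded uniformly in $N$ [19,20]. The Poincaré inequality then gives $\sigma^2=O(N)$. Hence $O(\sqrt N)$ sweeps in total suffice to make $s$ small.

The function $t\mapsto\ln\pi_{k-1}(g_k^t)$ vanishes at $0$ and $1$, and (A2) bounds its second derivative by $\delta^2$. Therefore

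$$\pi_{k-1}(g_k^t)\le e^{\delta^2t^2},\qquad 1\le|t|\le\max(1/\delta,5q).\tag{5}$$

Taking $t=\pm1/\delta$ shows that $\|g_k^t-1\|_{p,k-1}=O(\delta)$ for fixed $t,p$ and small $\delta$.

In Secs. IV–VI and the Appendix we also assume

- **(S)** $s\le s_0$ and, for scheme (I) only, $R\ge\max(1/\delta,\,2\ln n)$.

For random variables we write $[Y]_p=(\mathbb E|Y|^p)^{1/p}$. The constants $C$, $s_0$ and those implied by $\lesssim$ and $O(\cdot)$ depend only on fixed exponents such as $p$. The symbol $\|w\|_*$ denotes an $L^{p'}$ norm at the relevant temperature, where $p'$ depends only on these exponents and may increase from line to line. By Eq. (5), passing to an adjacent temperature merely doubles $p'$. The theorems use finitely many exponents, so their constants are absolute.

## IV. STABILITY

### A. Propagation of observables

**Lemma 1.** *If $\pi_n(f)=0$ and $p\ge2$, then $\|f_k\|_{p,k}\le\lambda^{n-k}\|f\|_{2p,n}$, where $\lambda=e^{-c_p/q}$ and $c_p>0$.*

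*Proof.* Jensen's inequality and (A1), applied to $|f_k|^{p/2}$, give $\|\psi_k\|_{p(1+1/q),k}\le\|f_k\|_{p,k}$. By Hölder's inequality and Eq. (5),

$$\|f_{k-1}\|_{p,k-1}^p=\pi_k(g_k^{p-1}|\psi_k|^p)\le\|g_k^{p-1}\|_{q+1,k}\|f_k\|_{p,k}^p\le e^{Cs^2/q}\|f_k\|_{p,k}^p .$$

Expanding (A1) for $w=1+\epsilon f_k$ to second order gives $\|\psi_k\|_{2,k}^2\le\|f_k\|_{2,k}^2/(1+2/q)\le e^{-1/q}\|f_k\|_{2,k}^2$. Interpolation with (A1) yields $\|\psi_k\|_{2+2/(2q+1),k}\le e^{-1/(4q)}\|f_k\|_{2,k}$. Hence

$$\|f_{k-1}\|_{2,k-1}^2\le\|g_k\|_{2q+2,k}\,e^{-1/(2q)}\|f_k\|_{2,k}^2\le e^{-(1/2-Cs^2)/q}\|f_k\|_{2,k}^2 .$$

Iterate both bounds and interpolate between $L^2$ and $L^{2p}$. ∎

We will repeatedly use $\sum_k\lambda^{n-k}\lesssim q$.

### B. The finite population

The difficulty at small $R$ is that the random normalization $a_k$ need not concentrate. The next lemma avoids this by deriving a closed inequality for the law of a single replica. Its contraction mechanism resembles the decay of Rényi divergences under a log-Sobolev inequality [21].

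**Lemma 2.** *For fixed $p$, we have $[\eta_k(w)]_p+[\mu_k(w)]_p\lesssim\|w\|_*$ and $[1/\zeta_k]_p+[b_k]_p\lesssim1$. Moreover, for $l<k$,*
$$[\,b_{l+1}\cdots b_k\,\mathbf 1\{R_{k-1}>0\}\,]_p\lesssim e^{Cs(k-l)/q}.$$

*Proof.* Let $w\ge0$, and abbreviate $\eta=\eta_{k-1}$, $g=g_k$ and $y=M_kw$. We first show that, for a surviving population and $p\ge0$,

$$\mathbb E[\zeta_k^{-p}\eta_k(w)\mid\mathcal F_{k-1}]\le(1+C\delta)\,\eta(gy)/\eta(g).\tag{6}$$

For (F) this holds with equality and without the factor $1+C\delta$. For (I), the quantity $\varphi=(R/\max(R_k,1))^{p+1}$ decreases in each of the independent $r_j$. Hence $\mathbb E[r_j\varphi]\le\mathbb Er_j\,\mathbb E\varphi$, conditionally on $\mathcal F_{k-1}$. Furthermore

$$\varphi\le1-(p+1)(\zeta_k-1)+C(\zeta_k-1)^2+R^{p+1}\mathbf 1\{\zeta_k<1/2\}.$$

Here $\zeta_k$ has mean 1 and variance at most $1/R$, and Chernoff's bound gives $\mathbb P(\zeta_k<1/2)\le e^{-R/8}$. Thus $\mathbb E\varphi\le1+C/R\le1+C\delta$, which proves Eq. (6).

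Put $\ell=q+1$ and fix $m\ge1$. The inequalities of Hölder and Jensen give

$$\frac{\eta(gy)}{\eta(g)^m}\le\eta\big(g^{1/2}y^{1+1/q}\big)^{q/\ell}\;\eta\big(g^{4+2q}\big)^{1/(4\ell)}\;\eta\big(g^{-4m\ell}\big)^{1/(4\ell)} .$$

Let $W\ge0$ be $\mathcal F_{k-1}$-measurable and zero on extinction. Define the measure $\rho=\mathbb E[W\eta]$, and let $D=\|d\rho/d\pi_{k-1}\|_{2,k-1}$. By Cauchy–Schwarz and (A1),

$$\rho\big(g^{1/2}y^{1+1/q}\big)\le D\,\pi_k\big(y^{2+2/q}\big)^{1/2}\le D\|w\|_{2,k}^{\ell/q}.$$

The other two factors are bounded in the same way by Eq. (5). Hölder's inequality, with the remaining exponent $1/(2\ell)$ assigned to $W$, now yields

$$\mathbb E\Big[W\frac{\eta(gy)}{\eta(g)^m}\Big]\le e^{Cm^2q\delta^2}D^{1-1/(2\ell)}\rho(1)^{1/(2\ell)}\|w\|_{2,k}.\tag{7}$$

First let $W$ be the indicator of survival and $m=1$, so that $\rho(1)\le1$. By Eqs. (6) and (7) and duality, the density norms $D_k$ of $\mathbb E\eta_k$ satisfy

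$$\ln D_k\le\Big(1-\frac1{2\ell}\Big)\ln D_{k-1}+C\delta,\qquad D_0=1 .$$

Hence $\ln D_k\lesssim s$. Equations (6) and (7) then give $\mathbb E[\zeta_k^{-p}\eta_k(w)]\lesssim\|w\|_{2,k}$. The first assertions follow from $|\eta_k(w)|^p\le\eta_k(|w|^p)$, from $b_k\le\eta(1/g)/\zeta_{k-1}$ on survival, and from $[\zeta_k]_p\lesssim1$, which is a consequence of Eq. (2).

Next take $W_k=(b_{l+1}\cdots b_k)^p\zeta_k^{-p}$ and $\rho_k=\mathbb E[W_k\eta_k]$. The density norm of $\rho_l$ is $O(1)$, as just shown. Apply Eqs. (6) and (7) with $m=p+1$, using $\rho(1)\le D$. They show that this norm grows by at most $e^{C\delta}=e^{Cs/q}$ per step. Finally,

$$\mathbb E[(b_{l+1}\cdots b_k)^p\mathbf 1\{R_{k-1}>0\}]=\mathbb E[W_{k-1}\eta(g)^{-p}]\le\rho_{k-1}(g^{-p}).\qquad∎$$

To measure the fluctuations of the normalization, define

$$u=\delta/\sqrt R\ \ \text{for (F)},\qquad u=\sqrt{\delta/R}\ \ \text{for (I)} .$$

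In both cases $\delta/\sqrt R\le u\le\delta$.

We claim that $z_k=[\zeta_k-1]_p\lesssim u$. This is trivial for (F). For (I), on survival,

$$\mu_{k-1}(|b_kg_k-1|)\le\eta_{k-1}\big(|g_k/\eta_{k-1}(g_k)-1|\big)+|\zeta_{k-1}-1| .$$

The first term is $O(\delta)$ in $L^p$ by Lemma 2. Extinction has probability at most $e^{-R/2}$, so Eq. (2) gives

$$z_k\lesssim\sqrt{(\delta+z_{k-1})/R}+1/R .$$

Thus $z_k\le z_{k-1}/2+Cu$, which proves the claim. Since

$$a_k-1=\mu_{k-1}(g_k-1)+(\zeta_{k-1}-1),\tag{8}$$

we obtain $[b_k-1]_p\lesssim\delta$, and therefore

$$\big[\mu_{k-1}(|b_kg_k-1|\,|w|)\big]_p\lesssim\delta\|w\|_* .\tag{9}$$

These bounds are the input for the following estimate, which is proved in the Appendix.

**Lemma 3.** *If $\pi_n(f)=0$, then $[\mu_n(f)]_p\lesssim R^{-1/2}\|f\|_*$ for every fixed $p$.*

Together with Eq. (8), this gives, for arbitrary $w$,

$$[\mu_k(w)-\pi_k(w)]_p\lesssim R^{-1/2}\|w\|_*,\qquad[a_k-1]_p+[b_k-1]_p\lesssim u .\tag{10}$$

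## V. STATISTICAL ERRORS

**Theorem 1.** *There are absolute constants $s_0$ and $p_0$ such that, under (A1), (A2) and (S), and with $\|\cdot\|=\|\cdot\|_{p_0,n}$,*

$$\text{(F):}\quad R\,\mathbb E\,\eta_n(f)^2=\pi_n(f^2)+O(s)\|f\|^2,$$

$$\text{(I):}\quad R\,\mathbb E\,\eta_n(f)^2=\pi_n(f^2)+\sum_{k=1}^n\pi_{k-1}\big(\phi(g_k)\psi_k^2\big)+O\Big(\frac s{\sqrt{R\delta}}\Big)\|f\|^2 .$$

*The sum is $O(s)\|f\|^2$, and all implied constants are absolute.*

*Proof.* Normalize $\|f\|_*=1$. Let $U_k=\mu_k(f_k^2)$ and $e_k=\mu_{k-1}((b_kg_k-g_k^2)\psi_k^2)$. The update noise has variance

$$R\,\mathbb E\xi_k'^2=\mathbb E\,\tilde\mu_k(M_kf_k^2-\psi_k^2)=\mathbb E(U_k-U_{k-1}-e_k).$$

Also $R\,\mathbb EX_0^2=\mathbb EU_0$. Squaring Eq. (4) and summing therefore gives the identity

$$R\,\mathbb EX_n^2=\mathbb E\,\mu_n(f^2)+\sum_{k=1}^n\mathbb E\big[R(b_k^2-1)X_{k-1}^2+R\xi_k^2-e_k\big].\tag{11}$$

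Apply Eq. (4) to the centered part of $f^2$, and use Lemmas 1 and 3 and Eq. (10). This shows that $\mathbb E\mu_n(f^2)=\pi_n(f^2)+O(qu)$. By the same three results, the following hold up to errors $O(u\lambda^{n-k})$:

$$R\,\mathbb E[(b_k^2-1)X_{k-1}^2]\simeq0,\qquad-\mathbb Ee_k\simeq\pi_{k-1}\big(g_k(g_k-1)\psi_k^2\big).$$

For (I), independence and the Lipschitz property of $v$ give, to the same accuracy,

$$R\,\mathbb E\xi_k^2=\mathbb E\,\mu_{k-1}\big(v(b_kg_k)\psi_k^2\big)\simeq\pi_{k-1}\big(v(g_k)\psi_k^2\big).$$

For (F), Eqs. (2) and (9) give $R\,\mathbb E\xi_k^2\lesssim\delta\lambda^{n-k}$.

Each summand in Eq. (11) is $O(\delta\lambda^{n-k})$, and the errors add up to $O(qu)$. Here $qu\le s$, and $qu=s/\sqrt{R\delta}$ for (I). Replacing $X_n$ by $\eta_n(f)=X_n/\zeta_n$ changes the left-hand side by $O(u)$. ∎

Polarizing the estimate for $X_n$ shows that, for centered $w$ and $w'$ in either scheme,

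$$R\,\mathbb E[\mu_k(w)\mu_k(w')]=\pi_k(ww')+O(s)\|w\|_*\|w'\|_* .\tag{12}$$

## VI. BIAS

### A. Dependence on population size

**Theorem 2.** *Under the conditions of Theorem 1, and with absolute constants,*

$$\text{(F):}\quad R\,\Delta O=-\sum_{k=1}^n\pi_{k-1}\big(g_k(g_k-1)\psi_k\big)+O(s^2)\|M_nf\|,$$

$$\text{(I):}\quad R\,\Delta O=-\sum_{k=1}^n\pi_{k-1}\big(\phi(g_k)\psi_k\big)+O\Big(s^2+\frac s{\sqrt{R\delta}}\Big)\|M_nf\| .$$

*Both sums are independent of $R$ and are $O(s)\|M_nf\|$.*

*Proof.* Normalize $\|\psi_n\|_*=1$. Lemma 1, started from $f_{n-1}=g_n\psi_n$, bounds the norms of $f_{k-1}$ and $\psi_k$ by $C\lambda^{n-k}$. Put $\tilde X_k=\tilde\mu_k(\psi_k)=b_kX_{k-1}+\xi_k$. By Lemma 3 and Eq. (2), both $X_{k-1}$ and $\tilde X_k$ are $O(\lambda^{n-k}/\sqrt R)$ in $L^p$. Equation (4) gives

$$\Delta O=\mathbb E[\tilde X_n/\zeta_n]=\sum_{k=1}^n\mathbb E[(b_k-1)X_{k-1}]+\mathbb E[(1/\zeta_n-1)\tilde X_n].$$

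On survival we may use $1/t-1=-(t-1)+(t-1)^2/t$ for $t=a_k$ and $t=\zeta_n$. Insert Eq. (8), and note that $\zeta_0=1$ and $\mathbb E[(\zeta_k-1)\xi_k']=0$. Bounding the quadratic terms by Eq. (10) and $z_n\lesssim u$, we find

$$\Delta O=-\sum_{k=1}^n\mathbb E[\mu_{k-1}(g_k-1)X_{k-1}]-\sum_{k=1}^n\mathbb E[(\zeta_k-1)\tilde X_k]+O\Big(\frac{qu^2}{\sqrt R}\Big).\tag{13}$$

By Eq. (12), the $k$th term of the first sum, multiplied by $R$, equals

$$\pi_{k-1}\big((g_k-1)g_k\psi_k\big)+O(s\delta\lambda^{n-k}).$$

These errors add up to $O(s^2)$. The second sum vanishes for (F). For (I), independence of the $r_j$ gives

$$R\,\mathbb E[(\zeta_k-1)\tilde X_k]=\mathbb E\,\mu_{k-1}\big(v(b_kg_k)\psi_k\big)=\pi_{k-1}\big(v(g_k)\psi_k\big)+O(u\lambda^{n-k}),$$

with total error $O(s/\sqrt{R\delta})$. Finally, $qu^2\sqrt R$ is at most $s^2$ for (F) and equals $s/\sqrt R$ for (I). ∎

Scheme (F) includes simulated annealing (SA) as the case $R=1$. Comparing the two instances of the theorem gives

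$$\Delta O=\frac1R\Big[\Delta O_{\rm SA}+O(s^2)\|M_nf\|\Big]\qquad\text{for every }R\ge1 .\tag{14}$$

In this regime there is thus no threshold population size, however large the system.

The free-energy estimator of scheme (F) behaves in the same way. Its error is $\beta_n(\hat F_n-F_n)=-\sum_k\ln a_k$. Expand $\ln a_k$ to second order in $a_k-1$. Treat the linear term by Theorem 2, the quadratic term by Eq. (12), and the remainder by Eq. (10) and Lemma 2. Each error is $O(\delta s^2/R)$. Hence $R\,\mathbb E[\beta_n(\hat F_n-F_n)]$ equals its value at $R=1$, the mean dissipated work of SA, up to $O(n\delta s^2)$.

### B. Small temperature steps

To compare with Eq. (1), fix the system, $\theta$ and the temperature interval, and let equal steps $\Delta\beta$ tend to zero. Assume that the kernel is continuous in $\beta$ and that (A1) holds uniformly. Let $M$ and $\langle\cdot\rangle$ refer to the final temperature, and put $\tilde E=E-\langle E\rangle$.

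For fixed $t\ge1$ and $k=n+1-t$ we have $\psi_k\to M^tf$ and $(g_k-1)/\Delta\beta\to-\tilde E$. Lemma 1 allows dominated convergence, so Theorems 1 and 2 give

$$\text{(F):}\quad\Delta O=\frac{\Delta\beta}R\Big[\sum_{t\ge1}\langle\tilde E\,M^tf\rangle+o(1)\Big],\tag{15}$$

$$\text{(I):}\quad\Delta O=\frac{\Delta\beta}R\Big[\sum_{t\ge1}\big\langle(\tilde E-|\tilde E|)\,M^tf\big\rangle+o(1)\Big],\tag{16}$$

$$\text{(I):}\quad\frac R{R_{\rm eff}}=1+\Delta\beta\Big[\sum_{t\ge1}\frac{\big\langle(|\tilde E|-\tilde E)(M^tf)^2\big\rangle}{\langle f^2\rangle}+o(1)\Big].\tag{17}$$

Equation (15) is uniform in $R\ge1$. The other two require $R\Delta\beta\to\infty$.

For a single relaxation mode, $Mf=e^{-\theta/\tau_f}f$, the sums are geometric. The bias is proportional to $1/(e^{\theta/\tau_f}-1)$, the factor found in Ref. [4] for a simplified model without resampling. Equation (17) becomes

$$\frac R{R_{\rm eff}}=1+\frac{\Delta\beta/\Delta\beta_0}{e^{2\theta/\tau_f}-1}+o(\Delta\beta),\qquad\frac1{\Delta\beta_0}=\frac{\big\langle(|\tilde E|-\tilde E)f^2\big\rangle}{\langle f^2\rangle}.$$

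For $f=\tilde E$ and a Gaussian energy distribution, $1/\Delta\beta_0=\sqrt{8/\pi}\,\sigma$. When $\theta\gg\tau_f$, we recover Eq. (1) with $\tau_{\rm eff}=\tau_f/2$ and with the fitted constant determined. When $\theta\ll\tau_f$, the same exponentials underestimate both errors by a factor of order $\tau_f/\theta$.

The term with $|\tilde E|$ in Eq. (16) is caused solely by fluctuations of the population size. It has the same order as the other term, and can be the whole leading bias. For example, suppose that the energy distribution is symmetric and that $f=\tilde E^2-\sigma^2\ne0$ is a relaxation mode. Then the coefficient in Eq. (15) vanishes, whereas that in Eq. (16) does not, because $\langle|\tilde E|f\rangle>0$. Fixing the population size removes this contribution.

## VII. THRESHOLD POPULATION SIZE

We now drop condition (S) and allow $s$ to be large. Let $\Gamma_k=a_1\cdots a_k$. For (F) this is the ratio of the estimated to the true partition function. For (I) it also contains the factors $R_l/R$ that appear in the run weights of Ref. [4]. By Eq. (4), $\Gamma_kX_k$ is a martingale for any terminal function, and in particular $\mathbb E[\Gamma_k\mu_k(w)]=\pi_k(w)$.

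**Theorem 3.** *The following hold for both schemes.*

*(a) Assume (A1) and (A2), and let $0<\epsilon\le1/2$. With probability at least $1-Cn^2e^{Cs^2}/(R\epsilon^2)$, the population survives, $|\Gamma_k-1|\le\epsilon$ for all $k\le n$, and $|\eta_n(f)|\le2\epsilon\|f\|_{2,n}$.*

*(b) Consider the Ising model on a periodic square lattice of $N$ spins, with continuous-time heat-bath dynamics and equal steps in $[0,\bar\beta]$. There are $c,t_0>0$, depending only on $\bar\beta$, such that whenever $m\le n$, $(m-1)\theta\le t_0$ and $\Delta=m\Delta\beta\le1$,*

$$\mathbb P\big(\Gamma_m\ge e^{-cN\Delta^2}\big)\le(R+1)\,e^{-cN\Delta^2}.$$

*Proof of (a).* Propagate a function $w$ backwards from step $m$ as in Eq. (3). We claim that $\|w_k\|_{2,k}\le e^{Cs^2}\|w\|_{2,m}$. It suffices to take $w\ge0$ with $\|w\|_{2,m}=1$, so that $\pi_k(w_k)\le1$. With $y=M_kw_k$ and $B=2/(3q+4)$, Hölder's inequality, (A1) and Eq. (5) give

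$$\|w_{k-1}\|_{2,k-1}^2=\pi_k(g_ky^2)\le\pi_k\big(y^{2+2/q}\big)^{1-2B}\pi_k(y)^B\,\pi_k\big(g_k^{1/B}\big)^B\le\|w_k\|_{2,k}^{2-B}e^{Cq\delta^2}.$$

Iterating yields $\ln\|w_k\|_{2,k}\le Cq\delta^2/B\le C's^2$, as claimed.

Now write $\Gamma_m\mu_m(w)-\pi_m(w)$ as the initial sampling error plus $\sum_k\Gamma_k(\xi_k+\xi_k')$. Truncate this sum by multiplying its $k$th term by the predictable factor $\mathbf 1\{\Gamma_k\le2\}$. By Eq. (2) and $v(t)\le t$, the second moment of the truncated term is at most

$$\frac CR\,\mathbb E\big[\Gamma_{k-1}\mu_{k-1}(g_kM_kw_k^2)\big]=\frac CR\,\pi_k(w_k^2).$$

The truncated sum therefore has variance at most $Cne^{Cs^2}\|w\|_{2,m}^2/R$.

Apply Chebyshev's inequality to $w=g_{m+1}$ for each $m<n$, noting that $\Gamma_m\mu_m(g_{m+1})=\Gamma_{m+1}$. Apply it also to $w=1$ and $w=f/\|f\|_{2,n}$ at $m=n$. If none of these $n+2$ sums exceeds $\epsilon$ in modulus, induction on $m$ shows that the truncation never acts. The assertion follows from $\eta_n(f)=\Gamma_n\mu_n(f)/[\Gamma_n\mu_n(1)]$. ∎

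*Proof of (b).* As in the analysis of importance sampling in Ref. [22], we find a set that carries the weight but contains no replica.

We have $\operatorname{Var}_\beta(E)\ge\gamma N$ on $[0,\bar\beta]$ for some $\gamma>0$. To see this, condition on all spins outside an independent set of at least $N/5$ sites. Each remaining spin contributes a variance bounded below when its neighbors agree, and this event has probability bounded below.

Let $E_*$ be the mean energy at $\beta_0+\Delta/2$, and put $K=\gamma N\Delta^2/8$. Strong convexity of $\ln Z$ gives

$$\pi_0\big(e^{-\Delta(E-E_*)/2}\big)\le e^{-K},\qquad\pi_m\big(e^{\Delta(E-E_*)/2}\big)\le e^{-K}.\tag{18}$$

So the event $A$ that all initial replicas have $E>E_*$ has probability at least $1-Re^{-K}$. Moreover $\mathbb E[\Gamma_m\mid\mathcal F_0]=\mu_0(h)$, with $h=g_1M_1g_2\cdots M_{m-1}g_m$. Detailed balance gives $h\pi_0=\nu$, where $\nu=\pi_mM_{m-1}\cdots M_1$. Hence

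$$\mathbb E[\Gamma_m\mathbf 1_A]\le\nu(E>E_*).$$

The measure $\nu$ is the final law of a single trajectory that starts from $\pi_m$ and is heated for a time $t\le t_0$. Let $P$ be the law of this trajectory and $Y$ its energy change. Let $P_0$ be the law of the stationary dynamics at $\beta_m$. The flip rates $\kappa'$ of $P$ and $\kappa$ of $P_0$ agree up to factors $e^{O(\Delta)}$, so Girsanov's formula gives

$$\mathbb E_{P_0}(dP/dP_0)^2\le\exp\Big[t\sup\sum_{i=1}^N\frac{(\kappa_i'-\kappa_i)^2}{\kappa_i}\Big]\le e^{CN\Delta^2t}.$$

Under $P_0$ we use the forward–backward decomposition [23], $Y=(\mathcal M-\mathcal M')/2$. Here $\mathcal M$ is the compensated energy change of the trajectory, and $\mathcal M'$ is that of its time reversal. By reversibility, both are terminal values of martingales with jumps at most 8 and jump rate at most $N$. Thus $\mathbb E_{P_0}e^{\Delta Y}\le e^{CN\Delta^2t}$. Two applications of Cauchy–Schwarz and Eq. (18) give

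$$\nu(E>E_*)\le e^{-K/2}\big(\mathbb E_Pe^{\Delta Y/2}\big)^{1/2}\le e^{-K/2+CN\Delta^2t_0}\le e^{-K/4}$$

for small $t_0$. Markov's inequality proves (b) with $c=\gamma/64$. ∎

For $\bar\beta<\beta_c$ and large $N$, take $m=\max(1,\lfloor t_0/\theta\rfloor)$ and assume that $\Delta$ is small. By Sec. III, $N\Delta^2$ is then of order $s^2$. Let $R_0$ be the smallest population for which all $\Gamma_k$ are accurate with a given high probability. For large $s$, the two parts of Theorem 3 give

$$c\,s^2\le\ln R_0\le C\,(s^2+\ln n),\qquad s^2\asymp N\Delta\beta^2\max(1,\theta^{-2}).\tag{19}$$

Equivalently, suppose that $\theta\le1$, $n\le R^{1/4}$ and $1\ll\ln R\ll N$. Then a total of order $\sqrt{N/\ln R}$ sweeps per replica is necessary and sufficient to cross a fixed temperature interval. The overlap of neighboring energy histograms is controlled by $\delta$ alone. Since $\delta$ can be small while $s$ is large, good overlap does not by itself ensure a reliable run.

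## VIII. CONCLUSIONS

We have derived the dependence of the errors of PA on $R$, $\Delta\beta$ and $\theta$ from two assumptions, with remainders that are uniform in the system size and the length of the anneal. The results suggest three rules.

1. Keep $\sigma\Delta\beta\max(1,\tau/\theta)$ small. Then $R_{\rm eff}=R[1+O(s)]$, and the bias is $O(s/R)$.
2. Prefer rounding at fixed population size if bias matters, since independent rounding adds the term with $|\tilde E|$ in Eq. (16).
3. If $s$ is large, cool more slowly. By Eq. (19), compensating with replicas can be exponentially expensive.

The analysis has limits. Assumption (A1) is global, so the theorems say little about glassy phases where $\tau$ is exponentially large. The bounds of Theorem 3 match in the high-temperature phase but not at criticality. We have not optimized the constants $s_0$ and $p_0$.

## APPENDIX: PROOF OF LEMMA 3

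Let $p\ge2$, normalize $\|f\|_*=1$, and put $S_k=X_0+\sum_{l\le k}(\xi_l+\xi_l')$. We first show that $[S_n]_p\lesssim R^{-1/2}$. We use the inequality [24]

$$\mathbb E\Big|\sum_id_i\Big|^p\lesssim\mathbb E\Big(\sum_i\mathbb E[d_i^2\mid\text{past}]\Big)^{p/2}+\sum_i\mathbb E|d_i|^p\tag{20}$$

for martingale differences $d_i$. It bounds $X_0$ directly, since $X_0$ is an average of independent centered terms.

*Resampling noise.* By Eqs. (2) and (9) and Lemma 1,

$$\big[\mathbb E(\xi_k^2\mid\mathcal F_{k-1})\big]_{p/2}\lesssim\frac{\delta\lambda^{n-k}}R,\qquad\mathbb E|\xi_k|^p\lesssim\frac{\delta\lambda^{n-k}}{R^{p/2}} .$$

Since $\sum_k\delta\lambda^{n-k}\lesssim s$, Eq. (20) gives $[\sum_k\xi_k]_p\lesssim R^{-1/2}$.

*Update noise.* For $m=2$ or $m=p$, define

$$U_k=\mu_k(|f_k|^m),\qquad V_k=\tilde\mu_k\big(M_k|f_k|^m-|\psi_k|^m\big)\ge0,\qquad e_k=\mu_{k-1}\big((b_kg_k-g_k^m)|\psi_k|^m\big).$$

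Let $\tilde{\mathcal F}_k$ be the history up to the $k$th resampling. Then

$$V_k\le\mathbb E[U_k\mid\tilde{\mathcal F}_k],\qquad\mathbb E[V_l\mid\mathcal F_{l-1}]=\mathbb E[U_l\mid\mathcal F_{l-1}]-U_{l-1}-e_l .$$

Summing these relations, we obtain

$$\mathbb E\Big[\sum_{l\ge k}V_l\,\Big|\,\tilde{\mathcal F}_k\Big]\le\mathbb E[H\mid\tilde{\mathcal F}_k],\qquad H=U_n+\sum_l|e_l| .\tag{21}$$

Lemmas 1 and 2 and Eq. (9) give $[H]_r\lesssim1$ for every fixed $r\ge1$.

Following Garsia's argument, let $A_k=\sum_{l\le k}V_l$. For $r>1$,

$$A_n^r\le r\sum_k\big(A_k^{r-1}-A_{k-1}^{r-1}\big)\sum_{l\ge k}V_l .$$

Since $A_k$ is $\tilde{\mathcal F}_k$-measurable, Eq. (21) implies $\mathbb EA_n^r\le r\,\mathbb E[A_n^{r-1}H]$. Hence $[A_n]_r\lesssim1$ for both values of $m$.

Now reveal the updates one replica at a time. A move $x\to x'$ at step $k$ contributes $[f_k(x')-\psi_k(x)]/R$ to $\xi_k'$. The conditional variances of all these contributions sum to $A_n/R$, with $m=2$. For the $p$th moments we use the uniform convexity inequality

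$$|y-z|^p\lesssim|y|^p-|z|^p-p|z|^{p-2}z\,(y-z),$$

with $y=f_k(x')$ and $z=\psi_k(x)$. The last term has conditional mean zero, so the $p$th moments sum to at most $CR^{1-p}\,\mathbb EA_n$, with $m=p$. Equation (20) gives $[\sum_k\xi_k']_p\lesssim R^{-1/2}$. This proves the bound on $S_n$.

*Normalization.* Applying this bound at step $k$ to $f_k$, and using Lemma 1, gives $[S_k]_{3p}\lesssim\lambda^{n-k}R^{-1/2}$. By Eq. (4),

$$X_k-S_k=b_k(X_{k-1}-S_{k-1})+(b_k-1)S_{k-1},$$

so that

$$X_n=S_n+\sum_{k=1}^n(b_{k+1}\cdots b_n)(b_k-1)S_{k-1}.$$

We may multiply this identity by $\mathbf 1\{R_n>0\}$ without changing $X_n$. Hölder's inequality, Lemma 2 and $[b_k-1]_{3p}\lesssim\delta$ then yield

$$\sqrt R\,[X_n]_p\lesssim1+\delta\sum_ke^{Cs(n-k)/q}\lambda^{n-k}\lesssim1,$$

provided that $s_0$ is small enough for $e^{Cs/q}\le\lambda^{-1/2}$. ∎
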